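# Clinching without concavity, and the limits of truthful Pareto-optimal auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goel, Mirrokni and Paes Leme gave a truthful, individually rational, Pareto-optimal auction for polymatroids when ability-to-pay functions are concave and nondecreasing and values lie on a grid. We prove existence for all real values, assuming only that the affordable average price does not increase with quantity. We then prove two converses. Among nonnegative continuous constraints, this is the largest class containing hard budgets for which such auctions always exist. Rescaled polymatroids are the only production polytopes that admit them for every population of bidders. Finally, for hard budgets and other regular constraints, the auction is unique up to ties, for every polymatroid and any number of bidders.

## 1. Model and results

There are $n$ bidders, forming a set $N$, and a down-closed polytope $X\subseteq\mathbb R_+^N$ of feasible allocations. Write $x(S)=\sum_{i\in S}x_i$. A *polymatroid* is a set
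$$P(f)=\{x\ge0: x(S)\le f(S)\text{ for all }S\subseteq N\},$$
where $f$ is monotone and submodular and $f(\emptyset)=0$. The *multi-unit* environment is $\{x\ge0:x(N)\le s\}$.

Bidder $i$ has a private value $v_i\ge0$ and a public *ability-to-pay function* $\alpha_i:[0,\infty)\to(-\infty,\infty]$. We assume that $\alpha_i(0)=0$ and that $\alpha_i$ is upper semicontinuous on $(0,\infty)$. For $y>0$, a *hard budget* is $\alpha_i(y)=B>0$, an *average budget* is $\alpha_i(y)=\beta y$, and an *unconstrained* bidder has $\alpha_i(y)=\infty$.

An *outcome* is a pair $(x,\pi)\in X\times\mathbb R^N$ with $\pi_i\le\alpha_i(x_i)$ for all $i$. Bidder $i$ has utility $v_ix_i-\pi_i$, and the seller has utility $\sum_i\pi_i$. An outcome is *Pareto-optimal* if no outcome makes everyone, including the seller, weakly better off and someone strictly better off.

A mechanism maps value profiles to outcomes. Call it **good** if it is dominant-strategy truthful, individually rational, never charges a negative amount, and is Pareto-optimal at every $v\in\mathbb R_+^N$.

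As in [DLN, GMP12], comparison outcomes may contain negative payments. This strengthens the existence theorem, and the converses need it. If compensation were forbidden, giving the goods away in a fixed priority order would be Pareto-optimal at all positive values.

### Previous results

Dobzinski, Lavi and Nisan [DLN] adapted Ausubel's clinching auction [A] to hard budgets in the multi-unit environment. They proved uniqueness results by analysing two bidders, and showed that budgets must be public. Bhattacharya et al. [BCMX] analysed the continuous multi-unit process.

Goel, Mirrokni and Paes Leme [GMP12] extended existence to polymatroids. They asked which polyhedral environments admit such auctions, and gave two-bidder polytopes that do not.

The most general payment constraints I know to have been handled are those of [GMP14]. There the $\alpha_i$ are concave and nondecreasing, and all values and initial slopes $\alpha_i'(0+)$ are multiples of the clock increment. Hirai and Sato extended that theorem to two-sided markets [HS22], and treated indivisible goods with hard budgets [HS25].

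### New results

Call $\alpha$ **star-shaped** if $\alpha(y)/y$ is nonincreasing on $(0,\infty)$. Every concave $\alpha$ is star-shaped. The class also contains:

- $\max\{B,\beta y\}$, a budget that may be exceeded if a target average price is met;
- $\max_k\min\{B_k,\beta_ky\}$, a choice among finitely many spending plans;
- functions that decrease or become negative.

**Theorem 1 (existence).** Every polymatroid with star-shaped $\alpha_1,\dots,\alpha_n$ has a good mechanism. It is weakly group-strategyproof: no coalition can misreport so that all its members strictly gain. The same holds for indivisible goods, that is, for integer $f$ with all allocations restricted to integers.

The remaining theorems concern divisible goods.

**Theorem 2 (star-shapedness is necessary).** Suppose $\alpha\ge0$ is not star-shaped.

(a) If $\alpha$ is finite and continuous on $(0,\infty)$, some multi-unit instance with $\alpha$ and two hard-budget opponents has no good mechanism.

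(b) If $\alpha$ is nondecreasing, some multi-unit instance with $\alpha$ and one star-shaped opponent has no good mechanism.

Next, let a down-closed polytope $P\subseteq\mathbb R_+^d$ describe the amounts of $d$ goods that a seller can produce. A *market built on $P$* has finitely many bidders. Each wants one publicly known good and may have a public quantity cap. An allocation is feasible if it respects the caps and its vector of totals lies in $P$.

**Theorem 3 (polymatroids are necessary).** The following are equivalent.

1. $P$ becomes a polymatroid after multiplying its coordinates by positive constants.
2. Every market built on $P$ with star-shaped constraints has a good mechanism.
3. Every market built on $P$ in which two bidders have average budgets and the others are unconstrained has a good mechanism.

Call $\alpha$ **regular** if $(\alpha(y)-\eta)/y$ is nonincreasing for some $\eta>0$. Hard budgets and unconstrained bidders are regular. So is any star-shaped function increased by a positive constant on $(0,\infty)$.

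**Theorem 4 (uniqueness).** On a polymatroid with regular constraints, all good mechanisms have the same allocation and payments at every profile of positive, pairwise distinct values.

Theorem 3 quantifies over all markets built on $P$, and does not classify individual markets. For divisible goods our auction is a continuous process, and no running-time bound is claimed.

### Standard facts

We use the following facts. See [F] for the first three and [M] for the last.

- **(F1)** For $k\ge0$, the set $\{x\in P(f):x\le k\}$ is the polymatroid of $f_k(S)=\min_{T\subseteq S}[f(T)+k(S\setminus T)]$.
- **(F2)** If the $v_i$ are positive and distinct, the unique maximizer of $v\cdot x$ on $P(f)$ is $x_i=f(S_i\cup\{i\})-f(S_i)$, where $S_i=\{j:v_j>v_i\}$.
- **(F3)** (Tomizawa.) If every edge of a polytope $F\subseteq\mathbb R_+^d$ is parallel to some $e_i-e_j$, then $f(S)=\max_{x\in F}x(S)$ is monotone and submodular, and $P(f)$ is the down-closure of $F$.
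- **(F4)** In a good mechanism, $x_i$ is nondecreasing in $v_i$, and bidder $i$ has utility $U_i(v)=\int_0^{v_i}x_i(t,v_{-i})\,dt$.

## 2. Proof of Theorem 1

The clinching rule and the cyclic clock come from [GMP12]. Certifying Pareto optimality through tight sets and dropping prices comes from [GMP14].

One cannot simply take a limit of discrete outcomes, because Pareto optimality is not closed under limits. For example, take one unit, a bidder with value 2 and average budget 1, and an unconstrained bidder with value $1+\varepsilon$. Selling to the latter at price 1 is Pareto-optimal for $\varepsilon>0$ but not for $\varepsilon=0$. We therefore construct a process that satisfies its demand equation exactly at every price.

### 2.1 Demand

Let $m_i=\max\{y\in[0,f(\{i\})]:\alpha_i(y)\ge0\}$. A mechanism is good for $P(f)$ if and only if it is good for $P(f_m)$. Indeed, nonnegative payments force $x_i\le m_i$. Conversely, suppose a Pareto improvement gives bidder $i$ more than $m_i$, necessarily at a negative payment. Giving her $m_i$ for free instead raises revenue and leaves her utility at least $v_ix_i-\pi_i$, so the result is still a Pareto improvement.

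We may thus assume that $m_i=f(\{i\})$ and $\alpha_i\ge0$ on $[0,m_i]$. For $p,u\ge0$, define
$$D_i(p,u)=\max\{y\in[0,m_i]:py-u\le\alpha_i(y)\}.$$

**Lemma 1.**

(a) For $y\in[0,m_i]$, we have $py-u\le\alpha_i(y)$ if and only if $y\le D_i(p,u)$.

(b) If $p_k\le p$, $p_k\to p$ and $u_k\to u$, then $D_i(p_k,u_k)\to D_i(p,u)$.

*Proof.* The inequality in (a) always holds at $y=0$. For $y>0$ it reads $p\le\alpha_i(y)/y+u/y$. The right side is nonincreasing and upper semicontinuous in $y$. This shows that the maximum exists, proves (a), and gives $\limsup D_i(p_k,u_k)\le D_i(p,u)$.

The same form shows that $D_i$ is nonincreasing in $p$ and nondecreasing in $u$, and that $D_i(p,\lambda u)\ge\lambda D_i(p,u)$ for $0\le\lambda\le1$. If $u>0$, it follows that
$$D_i(p_k,u_k)\ge D_i(p,u_k)\ge\min\{1,u_k/u\}\,D_i(p,u).$$
If $u=0$, then $D_i(p_k,u_k)\ge D_i(p,0)$. This proves (b). ∎

### 2.2 Covers

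Let $g(S)=f(N)-f(N\setminus S)$, a nonnegative supermodular function. A vector $0\le z\le m$ is a *cover* if $z(S)\ge g(S)$ for all $S$. Since $g(S)\le f(S)\le m(S)$, the vector $m$ is a cover. Put
$$c_i(z)=\max_{S\ni i}\,[g(S)-z(S\setminus\{i\})],\qquad Z(z)=\{i:z_i=c_i(z)\}.$$
In the auction, $z_i$ is bidder $i$'s total demand and $c_i(z)$ is the amount she has clinched. The function $c_i$ is continuous, nonincreasing, and independent of $z_i$.

**Lemma 2.** Let $z$ be a cover.

(a) We have $0\le c_i(z)\le z_i$, and lowering $z_i$ to any value in $[c_i(z),z_i]$ gives a cover.

(b) We have $z(Z(z))=g(Z(z))$.

(c) If $z'\le z$ is a cover, then $z'=z$ on $Z(z)$, and $Z(z)\subseteq Z(z')$.

(d) If $Z(z)=N$, then $z\in P(f)$ and $z(N)=f(N)$.

*Proof.* Part (a) is immediate from the definitions.

For (b), $Z(z)$ is the union of the sets on which the nonnegative submodular function $S\mapsto z(S)-g(S)$ vanishes. These sets are closed under union.

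For (c), if $i\in Z(z)$, then $z_i=c_i(z)\le c_i(z')\le z_i'\le z_i$.

For (d), part (b) gives $z(N)=f(N)$. Hence $z(S)\le f(N)-g(N\setminus S)=f(S)$. ∎

### 2.3 The auction

A *state* $(p,A,z,u)$ consists of a price $p\ge0$, an active set $A\subseteq N$, a cover $z$ and a vector $u\ge0$, such that $z_i=D_i(p,u_i)$ for $i\in A$.

A *continuation* of this state is a nonincreasing path of covers $z(t)$, $t\ge p$, with $z(p)=z$. It must be constant in the coordinates outside $A$ and satisfy
$$z_i(t)=D_i(t,u_i(t)),\qquad u_i(t)=u_i+\int_p^tc_i(z(s))\,ds, \tag{1}$$
for every $i\in A$ and every $t\ge p$.

**Lemma 3.** Every state has a continuation.

*Proof.* Assume $A\ne\emptyset$ and fix $\varepsilon>0$. Give each $i\in A$ a record $(q_i,w_i)$, initially $(p,u_i)$. At each time $t=p+\varepsilon,p+2\varepsilon,\dots$, take the next $i\in A$ in cyclic order. With $c=c_i(z)$, replace her record by $(t,\,w_i+(t-q_i)c)$, and replace $z_i$ by $D_i$ of the new record.

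This update changes $q_iy-w_i$ by $(t-q_i)(y-c)$. The change is zero at $y=c$ and positive for $y>c$. By Lemma 1(a), the new $z_i$ lies between $c$ and the old $z_i$. Thus $z$ remains a cover.

Let $z^\varepsilon(t),q^\varepsilon(t),w^\varepsilon(t)$ be the resulting right-continuous step functions. Then $t-n\varepsilon\le q_i^\varepsilon(t)\le t$. Also, $w_i^\varepsilon(t)-u_i$ is a Riemann sum on $[p,q_i^\varepsilon(t)]$, of mesh at most $n\varepsilon$, for the nondecreasing function $c_i(z^\varepsilon(\cdot))\in[0,m_i]$. Hence
$$\Big|w_i^\varepsilon(t)-u_i-\int_p^tc_i(z^\varepsilon(s))\,ds\Big|\le2n\varepsilon m_i.$$

By Helly's selection theorem, $z^\varepsilon(t)$ converges for every $t$ along some sequence $\varepsilon\to0$. The limit $z(t)$ is a nonincreasing path of covers. Dominated convergence gives $w_i^\varepsilon(t)\to u_i(t)$, and Lemma 1(b) gives (1) at every $t$. ∎

Fix one continuation for each state, independently of the bids.

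**The mechanism.** Start at the state $(0,N,m,0)$. Given bids $b$, process the bidders in increasing lexicographic order of $(b_i,i)$. To process bidder $i$:

1. Follow the continuation of the current state up to price $b_i$.
2. Let $i$ *exit*: remove her from $A$ and lower $z_i$ to $c_i(z)$.
3. Allocate $x_i=c_i(z)$ and charge $\pi_i=b_ix_i-u_i(b_i)$.

By Lemma 2(a), each exit produces a state.

From now on, $z(t)$ denotes the cover at price $t$ after all exits at that price, and $u_i(t)=\int_0^tc_i(z(s))\,ds$. This path is nonincreasing, and
$$z_i(t)=D_i(t,u_i(t))\ \text{ for }t<b_i,\qquad i\in Z(z(t))\ \text{ for }t\ge b_i. \tag{2}$$

### 2.4 The auction is good

**Feasibility and individual rationality.** By Lemma 2(c,d), the final cover equals $x$, lies in $P(f)$, and has $x(N)=f(N)$. Just before $i$ exits, $x_i\le z_i=D_i(b_i,u_i(b_i))$. Lemma 1(a) then gives $\pi_i\le\alpha_i(x_i)$. Since $0\le c_i(z(t))\le x_i$, we have $0\le\pi_i\le b_ix_i$.

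**Incentives.** Let $b\ne v$. Among the misreporting bidders, choose $i$ minimizing $(\min\{v_i,b_i\},i)$ lexicographically. Put $p=\min\{v_i,b_i\}$ and $r=\max\{v_i,b_i\}$.

The runs on $v$ and $b$ agree until the moment when $i$ exits at price $p$ in one of them. In that run she receives some amount $c$ and pays $pc-u$, where $u=u_i(p)$. In the other run she receives some amount $y$ and pays $ry-u-I$, where $I=\int_p^rc_i(z(t))\,dt$. Clinched amounts never decrease, so
$$(r-p)c\le I\le(r-p)y.$$

If $v_i=p$, truth gives her $u$, and the deviation gives $u+I-(r-p)y\le u$. If $v_i=r$, truth gives $u+I$, and the deviation gives $u+(r-p)c\le u+I$. So some misreporting bidder does not gain. This proves weak group-strategyproofness, and in particular truthfulness.

**Pareto optimality.** Let $b=v$. The sets $Z(z(t))$ increase with $t$. They take finitely many values $Z^1\subsetneq\dots\subsetneq Z^k=N$ on consecutive intervals $I_1,\dots,I_k$, some of which may be single points. Put $Z^0=\emptyset$.

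If $i\in Z^j\setminus Z^{j-1}$, then $v_i\in I_j\cup\dots\cup I_k$ by (2). We can therefore choose $t_j\in I_j$ with $t_j\le v_i$ for all such $i$. Set $\phi_i=t_j$ for these bidders, and put $t_0=0$.

By Lemma 2(b,c), $x(Z^j)=g(Z^j)$, so $x(N\setminus Z^j)=f(N\setminus Z^j)$. Hence every $y\in P(f)$ satisfies
$$\phi\cdot y=\sum_{j=1}^k(t_j-t_{j-1})\,y(N\setminus Z^{j-1})\le\phi\cdot x. \tag{3}$$

Let $(y,\pi')$ be an outcome that leaves every bidder weakly better off. We claim that
$$\pi_i'-\pi_i\le\phi_i(y_i-x_i), \tag{4}$$
with strict inequality if $i$ is strictly better off.

If $\phi_i=v_i$ or $y_i\le x_i$, this follows from $\pi_i'-\pi_i\le v_i(y_i-x_i)\le\phi_i(y_i-x_i)$.

Otherwise $\phi_i<v_i$ and $y_i>x_i$. Since $i\in Z(z(\phi_i))$, we have $c_i(z(t))=z_i(t)=x_i$ for all $t\ge\phi_i$. Thus $\pi_i=\phi_ix_i-u_i(\phi_i)$, and (2) gives $x_i=D_i(\phi_i,u_i(\phi_i))$. By Lemma 1(a),
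$$\pi_i'\le\alpha_i(y_i)<\phi_iy_i-u_i(\phi_i)=\pi_i+\phi_i(y_i-x_i).$$

Summing (4) and using (3), revenue cannot increase, and it strictly decreases if any bidder strictly gains. So $(x,\pi)$ is Pareto-optimal.

### 2.5 Indivisible goods

Restrict $y$ to integers in the definitions of $m_i$ and $D_i$. Lemma 1(a) remains true, and $c_i$ is integral on integral covers. Only Lemma 3 needs a new proof. We use the unit-decrement rule of [HS25].

At price $p$, call $i\in A$ *critical* if $z_i>c_i(z)$ and $pz_i-u_i=\alpha_i(z_i)$. While a critical bidder exists, choose one and lower her $z_i$ by one. This ends with a cover $z'$ such that, for each $i\in A$:

- $py-u_i\ge\alpha_i(y)$ for all integers $y\in(z_i',m_i]$;
- $pz_i'-u_i\le\alpha_i(z_i')$, strictly unless $z_i'=c_i(z')$.

Set $z(t)=z'$ for $t>p$, up to and including the first price $p'>p$ at which someone is critical, or forever if there is none. The quantity $ty-u_i(t)$ changes at rate $y-c_i(z')$, so (1) holds throughout this interval. Repeat from $p'$. There are at most $m(N)$ decrements, so this defines a continuation. Theorem 1 follows. ∎

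### 2.6 Seller costs

Because $\alpha_i$ may decrease and become negative, Theorem 1 also handles bidder-specific costs.

**Corollary.** On a polymatroid with star-shaped constraints, a good mechanism exists when the seller's utility is $\sum_i(\pi_i-\kappa_ix_i)$, for any public costs $\kappa_i\ge0$.

*Proof.* Exclude bidders reporting $v_i<\kappa_i$. Run the auction on the others, with values $v_i-\kappa_i$ and the star-shaped functions $\alpha_i(y)-\kappa_iy$. Add $\kappa_ix_i$ to each payment.

Participants pay at least $\kappa_i$ per unit, and truthful participants have nonnegative utility. So no bidder gains by changing whether she is excluded.

In any Pareto improvement, an excluded bidder contributes profit at most zero, and negative profit if she strictly gains. Deleting these bidders would therefore leave a Pareto improvement for the auction. ∎

## 3. Proof of Theorem 4

The following observation underlies Theorems 2, 3 and 4. Combining efficiency with the payment identity to determine a mechanism is familiar from the two-bidder analyses in [DLN, GMP12, B].

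**Lemma 4.** Let $(x,\pi)$ be Pareto-optimal at $v$, with utilities $U_i$. Then $x$ maximizes
$$R(y)=\sum_i\min\{v_iy_i-U_i,\ \alpha_i(y_i)\}$$
over $X$. In particular, call $y\in X$ *compensable* if $v_iy_i-U_i\le\alpha_i(y_i)$ for all $i$. Every compensable $y$ satisfies $v\cdot y\le v\cdot x$.

*Proof.* Allocating $y$ and charging bidder $i$ the $i$th summand gives an outcome with utilities at least $U_i$ and revenue $R(y)$. Also, $R(x)=\sum_i\pi_i$. ∎

*Proof of Theorem 4.* Regular functions are star-shaped, so we normalize as in §2.1. Choose one $\eta>0$ that works for all bidders. For $y>0$, the condition defining $D_i$ reads
$$p\le\frac{\alpha_i(y)-\eta}{y}+\frac{u+\eta}{y}.$$
For $u\le u'$, this gives $D_i(p,u)\ge\frac{u+\eta}{u'+\eta}D_i(p,u')$. Hence $D_i(p,\cdot)$ is Lipschitz with constant $L=\max_jm_j/\eta$.

Call a profile *generic* if its values are positive and distinct. For a good mechanism, put $k_i(v)=D_i(v_i,U_i(v))$. By Lemma 1(a), the compensable allocations are exactly those with $y\le k(v)$, and $x(v)$ is one of them. At generic $v$, Lemma 4, (F1) and (F2) give
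$$x_i(v)=f_{k(v)}(S_i\cup\{i\})-f_{k(v)}(S_i).$$

Take a second good mechanism, denoted by primes, and set $E(v)=\sum_i|U_i(v)-U_i'(v)|$. Since $|f_k(S)-f_{k'}(S)|\le\|k-k'\|_1$, at generic $v$ we have
$$|x_i(v)-x_i'(v)|\le2L\,E(v). \tag{5}$$

For $s>0$, let $e(s)$ be the supremum of $E(v)$ over generic $v$ with $v(N)\le s$. This function is finite and nondecreasing. For such a $v$, the profile $(t,v_{-i})$ is generic for all but finitely many $t\in[0,v_i]$. By (F4) and (5),
$$|U_i(v)-U_i'(v)|\le2L\int_0^{v_i}e(s-v_i+t)\,dt\le2L\int_0^se(t)\,dt.$$
Thus $e(s)\le2nL\int_0^se(t)\,dt$, and Gronwall's inequality gives $e=0$. Utilities agree at generic profiles. By (5), so do allocations, and hence payments. ∎

Regularity cannot simply be dropped. Take one unit and two bidders with $\alpha_i(y)=y$. The path equal to $(1,1)$ for $t\le1$ and to $(1,0)$ for $t>1$ is a continuation of the initial state, and so is its mirror image. The resulting good mechanisms differ whenever both values exceed 1.

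## 4. Proof of Theorem 2

Put $\beta(y)=\alpha(y)/y$, and choose $0<a<s$ with $\beta(a)<\beta(s)$. The supply is $s$, and bidder 1 has constraint $\alpha$.

### Part (a)

Each local maximum value of $\beta$ is its maximum over an interval with rational endpoints, so there are only countably many. Choose $p\in(\beta(a),\beta(s))$ different from all of them. Put
$$K=\{0\}\cup\{y\in(0,s]:\beta(y)\ge p\},\qquad K^\circ=\{0\}\cup\{y\in(0,s]:\beta(y)>p\}.$$
Then $K$ is compact, and $K^\circ$ is dense in $K$ by the choice of $p$.

Let $(\ell,r)$ be the component of $[0,s]\setminus K$ containing $a$. Put $\Delta=r-\ell$ and $h=s-r+\Delta/4$. Give bidder 2 the hard budget $ph$ and bidder 3 the hard budget $ps$. Suppose a good mechanism exists, and fix $v_3=p$.

**Step 1: bidder 3 acts as a reserve price.** Her compensability condition holds at every quantity. By Lemma 4, all supply is sold. Also, $x_i=0$ whenever $v_i<p$, since otherwise we could transfer $x_i$ to bidder 3.

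By (F4), $\pi_i\ge px_i$ for $i=1,2$. Therefore $(x_1,x_2)$ always belongs to the compact set
$$Q=\{(y_1,y_2):y_1\in K,\ 0\le y_2\le h,\ y_1+y_2\le s\}.$$

**Step 2: values just above the reserve.** For $t\in(0,1]$ and $\omega\in\{2,3\}$, let
$$v^\varepsilon(t,\omega)=(p+\varepsilon t,\ p+\varepsilon\omega,\ p).$$
The points of $Q$ with $y_1\in K^\circ$ and $y_2<h$ are dense in $Q$. For each such point, $(y_1,y_2,s-y_1-y_2)$ is compensable once $\varepsilon$ is small. Lemma 4 then gives $tx_1+\omega x_2\ge ty_1+\omega y_2$. So, as $\varepsilon\downarrow0$, every limit point of $(x_1,x_2)$ maximizes $ty_1+\omega y_2$ on $Q$.

The unique best point with $y_1\le\ell$ is $(\ell,h)$. Since $t<\omega$, the unique best point with $y_1\ge r$ is $(r,s-r)$. The objective at the second minus the objective at the first is $\Delta(t-\omega/4)$. Hence $x_1\to\ell$ for $t<\omega/4$, and $x_1\to r$ for $t>\omega/4$.

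By (F4) and dominated convergence,
$$U_1(v^\varepsilon(1,\omega))/\varepsilon\ \longrightarrow\ r-\Delta\omega/4. \tag{6}$$

**Step 3: a contradiction.** Let $v=v^\varepsilon(1,2)$ and $v'=v^\varepsilon(1,3)$, with allocations $x$ and $x'$. We have $x_1'\to r>0$ and $s-r<h$. Using (6), fix $\varepsilon$ so small that
$$U_1(v)>U_1(v'),\qquad x_1'>0,\qquad v_2(s-x_1')<ph.$$
Then
$$v_1x_1'-U_1(v)<v_1x_1'-U_1(v')\le\alpha(x_1').$$
By continuity of $\alpha$, the allocation $y=(x_1'-\delta,\ s-x_1'+\delta,\ 0)$ is compensable at $v$ for small $\delta>0$.

Monotonicity gives $x_2\le x_2'<y_2$. Since $v_3<v_1<v_2$,
$$v\cdot x\le v_1s+(v_2-v_1)x_2<v_1s+(v_2-v_1)y_2=v\cdot y.$$
This contradicts Lemma 4. ∎

### Part (b)

Choose $\beta(a)<p<q<\beta(s)$. Let $\alpha_2(y)=\infty$ for $0<y\le s-a$, and $\alpha_2(y)=py$ for $y>s-a$. This function is star-shaped. Suppose a good mechanism exists.

At $(q,v_2)$ with $v_2<q$, the allocation $(s,0)$ is compensable, so $x_2=0$. At $(v_1,p)$ with $v_1<p$, the allocation $(0,s)$ is compensable, so $x_2=s$. By monotonicity, $x_1=0$ whenever $v_1<p\le v_2$.

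Now take $v=(q,V)$ with $V>q$. By (F4), $\pi_1\ge px_1$ and $\pi_2\ge qx_2$. The latter forces $x_2\le s-a$. Since $(0,s-a)$ is compensable, $x_2\ge s-a-qs/V$.

No supply is unsold, because $\alpha$ is nondecreasing and bidder 1 could take it for free. Thus $a\le x_1\le a+qs/V$ and $\alpha(x_1)\ge px_1$. Letting $V\to\infty$, upper semicontinuity gives $\alpha(a)\ge pa$, a contradiction. ∎

## 5. Proof of Theorem 3

Changing the unit of a good preserves good mechanisms, star-shapedness and the class of average budgets. We may therefore rescale coordinates freely.

Without caps, a market built on $P(f)$ is the polymatroid whose rank on a set of bidders is $f$ of the set of goods they want. Caps preserve polymatroids by (F1). So Theorem 1 gives $1\Rightarrow2$, and $2\Rightarrow3$ is immediate. It remains to prove $3\Rightarrow1$.

### 5.1 Two geometric obstructions

Call a face of $P$ *positive* if it is the set of maximizers of $\rho\cdot x$ for some $\rho$ with all entries positive. Perturbing $\rho$ shows that faces of positive faces are positive. The direction of a positive edge has entries of both signs.

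**Lemma 5.** If $P$ is not a rescaled polymatroid, then at least one of the following holds.

(A) The direction of some positive edge has at least three nonzero entries.

(B) Some section of $P$, obtained by fixing all but two coordinates, has two adjacent edges with finite negative slopes.

*Proof.* Suppose (A) fails. Take an inclusion-maximal positive face $F$, and rescale so that it is exposed by the all-ones vector $\mathbf 1$. Its edges are then parallel to vectors $e_i-e_j$. By (F3), its down-closure is $P(f)$, where $f(S)=\max_{x\in F}x(S)$. Since $P\supsetneq P(f)$, some $S$ has $\max_{x\in P}x(S)>f(S)$.

We use the following *tilting* construction. For any $T$ with $\max_{x\in P}x(T)>f(T)$, let
$$\tau=\min\frac{f([d])-u([d])}{u(T)-f(T)}>0,$$
where the minimum is over vertices $u$ of $P$ with $u(T)>f(T)$. The positive face exposed by $\mathbf 1+\tau\mathbf 1_T$ contains $\{x\in F:x(T)=f(T)\}$. It also contains a vertex $u$ with $u(T)>f(T)$.

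Tilt with $T=S$, and take a vertex $x$ of $F$ with $x(S)=f(S)$. It does not maximize the sum over $S$ on the tilted face. So that face has an edge $[x,x']$ with $x'(S)>f(S)$. Since (A) fails, $x$ and $x'$ differ in exactly two coordinates $i,j$, say with $x_i'>x_i$.

Join two coordinates $k,l$ whenever $F$ has an edge parallel to $e_k-e_l$. Let $C$ be the component of $i$ in this graph. The sum over $C$ is constant on $F$. If $j\notin C$, then $x'(C)>f(C)$, and tilting with $T=C$ gives a positive face strictly containing $F$. Hence $j\in C$, and $e_i-e_j$ is parallel to $F$.

Choose $x^0$ in the relative interior of $F$. Put $u=(1-\varepsilon)x+\varepsilon x^0$ and $u'=(1-\varepsilon)x'+\varepsilon x^0$, with $\varepsilon>0$ so small that $u'(S)>f(S)$. The section through $u$ in coordinates $i,j$ meets $F$ in an edge of slope $-1$. It also contains $u'$, which lies below no point of that edge.

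A down-closed polygon with exactly one edge of finite negative slope is the down-closure of that edge. So this section has at least two such edges. These edges are consecutive along its boundary, which gives (B). ∎

### 5.2 An impossible configuration

Consider a market in which bidders 1 and 2, the *test bidders*, want goods 1 and 2. Each has cap 1 and an average budget $\beta_i$. All other bidders are unconstrained, and we hold their values fixed. Write $w_i=v_i-\beta_i$ for $i=1,2$, and put
$$\Theta(x)=\beta_1x_1+\beta_2x_2+\sum_{j>2}v_jx_j.$$
By Lemma 4, the allocation of a good mechanism at $w$ maximizes
$$\Theta(x)+\sum_{i=1}^2\min\{w_ix_i,\ U_i(w)\}. \tag{7}$$

For $\theta\in[\frac12,1)$ and $h>0$, let $\Gamma$ be the broken line from $(1,0)$ through $(\theta,\theta)$ to $(0,1)$. Let $H:\Gamma\to\mathbb R$ be affine on each segment, zero at both ends, and equal to $h$ at $(\theta,\theta)$. Put
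$$a=h/\theta,\qquad b=h/(1-\theta).$$
Then $a\le b$ and $\theta(a+b)=b$.

**Lemma 6.** Suppose $\beta_1,\beta_2>a$. No good mechanism has the following property: for every $w\in[-a,2b]^2$, the pair $(x_1,x_2)$ lies on $\Gamma$ and maximizes
$$H(y)+\sum_{i=1}^2\min\{w_iy_i,\ U_i(w)\}$$
over $y\in\Gamma$.

*Proof.* Suppose one does. Parametrize $\Gamma$ by $y_2$. On the interval where $w_2y_2\le U_2(w)$, the objective has slope at least
$$a+w_2-w_1a/b\quad\text{for }y_2<\theta,\qquad -b+w_2-w_1b/a\quad\text{for }y_2>\theta. \tag{8}$$

Fix $w_1=t\in[-a,a)$, and let $t^+=\max\{t,0\}$. For $t^+-a<w_2\le0$, the condition $w_2y_2\le U_2$ is automatic and the first slope is positive. So $x_2\ge\theta$. By (F4), for all $w_2\ge0$,
$$x_2(t,w_2)\ge\theta,\qquad U_2(t,w_2)\ge\theta(w_2+a-t^+). \tag{9}$$

First let $t<0$ and $w_2=b$. By (9), $U_2\ge b$, so (8) applies on all of $\Gamma$. Both slopes are positive, and hence $x_2=1$. Monotonicity gives $x_2(t,2b)=1$, so $x_1(t,2b)=0$. Therefore $x_1(w_1,2b)=0$ for every $w_1<0$.

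For $w_1>0$, bidder 1's average budget now says
$$w_1x_1(w_1,2b)\le U_1(w_1,2b)=\int_0^{w_1}x_1(t,2b)\,dt.$$
As $x_1(\cdot,2b)$ is nondecreasing, it must be constant on $(0,\infty)$.

Next let $0<t<a$ and $w_2=2b$. By (9), $U_2>2b\theta$, so (8) applies slightly beyond $y_2=\theta$. The second slope is positive there. Hence $x_2>\theta$ and $x_1<\theta$. By constancy, $x_1(2b,2b)<\theta$.

The hypotheses are symmetric, so also $x_2(2b,2b)<\theta$. But no point of $\Gamma$ has both coordinates below $\theta$. ∎

### 5.3 Each obstruction produces this configuration

We need an elementary stability fact. If a linear function $\Lambda$ on a polytope has optimal face $G$, then for some $\kappa>0$,
$$\max\Lambda-\Lambda(x)\ge\kappa\operatorname{dist}(x,G).$$
To see this, choose $\kappa$ that works at the vertices and use convexity of the distance. Consequently, adding a function with Lipschitz constant below $\kappa$ keeps all maximizers in $G$.

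**Case (A).** Let the edge $[q,p]$ be exposed by $\rho>0$. Relabel and rescale so that
$$p_1-q_1=q_2-p_2=|p_3-q_3|=1.$$
Put $z_1=q_1$, $z_2=p_2$ and $\mu=(p_3+q_3)/2$. Give the test bidders $\beta_k=\rho_k$. For a small $\delta>0$, add the following unconstrained bidders.

| Good | Cap | Value |
|---|---|---|
| each $k\in\{1,2\}$ | $z_k$ | $\rho_k+1$ |
| $3$ | $\mu$ | $\rho_3+\delta$ |
| $3$ | none | $\rho_3-\delta$ |
| each $k>3$ | none | $\rho_k$ |

At $\delta=0$, the function $\Theta$ is maximized exactly when the total output $\xi$ lies in $[q,p]$ and the two bidders in the first row receive their caps. Call this optimal face $G$.

For $w\in[-\delta,2\delta]^2$, the objective (7) differs from $\Theta|_{\delta=0}$ by an $O(\delta)$-Lipschitz function. So for small $\delta$ the allocation lies in $G$.

On $G$, the pair $(x_1,x_2)$ ranges over the whole segment from $(1,0)$ to $(0,1)$, and $|\xi_3-\mu|=|x_2-\frac12|$. After dividing good 3 optimally between its two bidders, $\Theta$ equals a constant minus $\delta|x_2-\frac12|$.

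A good mechanism would therefore have the property excluded by Lemma 6, with $\theta=\frac12$, $h=\delta/2$ and $a=b=\delta$.

**Case (B).** Relabel so that the section fixes coordinate $k$ at $z_k$ for each $k\ge3$. Let its two edges meet at $y^*$ and have slopes $-\sigma_1$ and $-\sigma_2$, where $0<\sigma_1<\sigma_2$. Choose points on these edges of the form
$$q=y^*+\nu(-1,\sigma_1),\qquad p=y^*+\mu(1,-\sigma_2),$$
with $\mu,\nu>0$ and $\nu/\mu=\sqrt{\sigma_2/\sigma_1}$.

Rescale goods 1 and 2 so that $p_1-q_1=q_2-p_2=1$, and put $(z_1,z_2)=(q_1,p_2)$. By the choice of $\nu/\mu$,
$$y^*-(z_1,z_2)=(\theta,\theta),\qquad \theta=\frac{\nu}{\mu+\nu}>\frac12.$$
Take $h=2\theta-1$, so that $a<1$.

Give the test bidders $\beta_1=\beta_2=1$. For each good $k$, add an unconstrained bidder with cap $z_k$ and value $M$. Divide (7) by $M$ and apply the stability fact. For large $M$, all added bidders receive their caps whenever $w\in[-a,2b]^2$.

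The pairs then available to the test bidders form the down-closure of $\Gamma$. Since $w_i\ge-a>-1$, the objective (7) is strictly increasing in $x_1$ and $x_2$. So $(x_1,x_2)\in\Gamma$. On $\Gamma$ we have $x_1+x_2=1+H(x_1,x_2)$, so $\Theta$ equals $H$ up to a constant. Again, a good mechanism would contradict Lemma 6.

By Lemma 5, every $P$ that is not a rescaled polymatroid violates statement 3. This proves Theorem 3. ∎

## References

[A] L. M. Ausubel. An efficient ascending-bid auction for multiple objects. *American Economic Review* 94 (2004), 1452–1475.

[B] B. Baisa. Efficient multiunit auctions for normal goods. *Theoretical Economics* 15 (2020), 361–413.

[BCMX] S. Bhattacharya, V. Conitzer, K. Munagala and L. Xia. Incentive compatible budget elicitation in multi-unit auctions. SODA 2010. arXiv:0904.3501.

[DLN] S. Dobzinski, R. Lavi and N. Nisan. Multi-unit auctions with budget limits. *Games and Economic Behavior* 74 (2012), 486–503.

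[F] S. Fujishige. *Submodular Functions and Optimization*, second edition. Elsevier, 2005.

[GMP12] G. Goel, V. Mirrokni and R. Paes Leme. Polyhedral clinching auctions and the AdWords polytope. STOC 2012; *Journal of the ACM* 62 (2015). arXiv:1201.0404.

[GMP14] G. Goel, V. Mirrokni and R. Paes Leme. Clinching auctions beyond hard budget constraints. EC 2014. arXiv:1404.5000.

[HS22] H. Hirai and R. Sato. Polyhedral clinching auctions for two-sided markets. *Mathematics of Operations Research* 47 (2022). arXiv:1708.04881.

[HS25] H. Hirai and R. Sato. Polyhedral clinching auctions for indivisible goods. *ACM Transactions on Economics and Computation* 13 (2025). arXiv:2303.00231.

[M] R. B. Myerson. Optimal auction design. *Mathematics of Operations Research* 6 (1981), 58–73.
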